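# Thermocapillary equilibria of arbitrary shape near the critical point

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the thermocapillary fluid of Gouin and Seppecher, whose state law contains the gradients of mass, entropy and energy densities. By a formal expansion, for a planar interface and a polynomial energy, they found that it behaves near the critical point like a Cahn–Hilliard fluid.

We prove this for every smooth energy with a generic critical point, and for all equilibria, of any shape and in any dimension, that stay in a fixed neighborhood of the critical state. If $\kappa$ measures the distance to the critical point, the temperature variation is an explicit cubic function of the density, of size $\kappa^3$, with a uniform error $O(\kappa^4)$. Conversely, nondegenerate periodic Cahn–Hilliard states are limits of exact equilibria. We also construct planar interfaces without assuming proximity to the critical point. Near that point we prove their uniqueness and compute their surface tension up to $O(\kappa^7)$.

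## 1. Introduction

In the theory of van der Waals, Cahn and Hilliard [1, 2], the energy of a fluid depends on the gradient of the mass density, and the temperature is uniform at equilibrium. Rowlinson and Widom [3] and Casal and Gouin [4] added the gradient of entropy. The temperature then varies inside interfaces [6]. Wilhelmsen, Trinh and Lervik [8] have since related such terms to the configurational temperature observed in molecular dynamics.

Rowlinson and Widom expected these variations to be negligible near the critical point, and Gouin [5] supported this by a scaling argument. The closest work to ours is that of Gouin and Seppecher [7], who added the gradient of the energy density. For a planar interface and a quartic energy, they obtained the leading terms of the density, the temperature and the surface tension. Their computation assumes that the interface exists and that the fields and their derivatives have the expected sizes. To our knowledge, neither assumption has been proved, and curved interfaces have not been treated in this model.

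The difficulty is that the state law is now a differential constraint. Its Lagrange multiplier $\Lambda$ is an unknown coefficient in the principal part of the equations, with no a priori lower bound or modulus of continuity. Gradient bounds for semilinear equations and systems [9, 10] therefore do not apply.

Sections 2 and 3 put the equations in a convenient form. Section 4 contains the main result: the scaling of [7] and a pointwise law for the temperature hold for all equilibria near the critical state (Theorem 1). We then construct non-planar equilibria (Theorem 2). Section 5 gives the existence and uniqueness of the planar interface (Theorems 3 and 4). In Section 6 we show that the terms of order $\kappa^4$ anticipated in [7] for the surface tension sum to zero, and we compute the first actual correction (Theorem 5).

We borrow several classical tools: Bochner's formula, Moser's iteration [13], Galerkin approximation for problems that lose derivatives [14], and the geodesic approach to heteroclinic orbits [11, 12]. The new points are a maximum principle for $\Lambda$, the use of the state law to compensate for small values of $\Lambda$, and an unconstrained form of the planar problem.

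## 2. Equations of equilibrium

### 2.1 Preliminaries

Let $u=(\rho,\eta,\varepsilon)$ be the densities of mass, entropy and internal energy at $z\in\mathbb R^d$, and let $A$ be a constant positive definite symmetric matrix. The state law and the equilibrium equations of [7] are
$$
\varepsilon=\varepsilon_0(\rho,\eta)+\tfrac12\sum_i\nabla_iu\cdot A\nabla_iu,\tag{1}
$$
$$
\operatorname{div}(\Lambda A\nabla u)=(\Lambda\mu-\mu_0,\ \Lambda T-T_0,\ 1-\Lambda).\tag{2}
$$
Here $\mu=\partial\varepsilon_0/\partial\rho$ and $T=\partial\varepsilon_0/\partial\eta$, while $\mu_0$ and $T_0$ are constants.

An *equilibrium* is a solution on $\mathbb R^d$ with $u\in C^3$ and with $\Lambda\in C^2$ positive and bounded. None of our constants will depend on the bounds of $\Lambda$.

### 2.2 A change of variables

For a constant $P_0$, set
$$
W=\varepsilon_0-\mu_0\rho-T_0\eta+P_0,\qquad y=\varepsilon-\mu_0\rho-T_0\eta+P_0,\qquad q=y-W.
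$$
The restriction of $A$ to the plane $dy=0$ defines a scalar product $B$ on the $(\rho,\eta)$-plane. Let $p$ be $B$-orthonormal affine coordinates there, and write $\partial W$, $\partial^2W$ for the gradient and Hessian in $p$. Completing the square gives
$$
du\cdot A\,du=|dp+b\,dy|^2+h\,dy^2,\qquad b\in\mathbb R^2,\quad h>0.
$$
We introduce
$$
X=p+by,\qquad v=(X,\sqrt h\,y),\qquad j=1+b\cdot\partial W(p),\qquad \Delta_\Lambda=\Lambda^{-1}\operatorname{div}(\Lambda\nabla\,\cdot\,).
$$
Equations (1)–(2) are the Euler–Lagrange equations of $\int y+\Lambda(\frac12|\nabla v|^2-q)$. They are thus equivalent to
$$
\Delta_\Lambda X=\partial W(p),\qquad h\operatorname{div}(\Lambda\nabla y)=1-\Lambda j,\qquad \tfrac12|\nabla v|^2=q.\tag{3}
$$
Regarding $y$ and $q$ as functions of $v$, the first two equations read
$$
\Delta_\Lambda v=\Lambda^{-1}\partial_vy-\partial_vq.\tag{4}
$$

## 3. Thermodynamical potentials near a critical point

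### 3.1 Expansion of the energy

We assume that $\varepsilon_0$ is $C^\infty$ near a homogeneous state $u_c$, at which $2\chi:=\partial^2\varepsilon_0/\partial\eta^2>0$. The equation $T=T_0$ defines an isotherm $\eta=\eta_*(\rho)$. On it, $f(\rho,T_0)=\varepsilon_0-T_0\eta$ is the free energy, and $f_\rho=\mu$.

We assume that $u_c$ is a generic critical point: at $(\rho_c,T_c)$,
$$
f_{\rho\rho}=f_{\rho\rho\rho}=0,\qquad \alpha:=f_{\rho\rho T}>0,\qquad \beta:=f_{\rho\rho\rho\rho}/6>0.
$$
With $a=f_{\rho T}(\rho_c,T_c)$, the vector $k=(1,-a)$ is tangent to the critical isotherm. Set
$$
\hat k=(1,-a,\mu_c-aT_c),\quad \hat e=(0,1,T_c),\qquad C=\hat k\cdot A\hat k,\quad D=\hat e\cdot A\hat k,\quad E=\hat e\cdot A\hat e.
$$
For the reduced energy $\chi\eta^2+\eta\rho^2+\rho^4$ of [7], we have $\alpha=1/\chi$ and $\beta=(4\chi-1)/\chi$, and $C,D,E$ are the constants $\tilde C_0,\tilde D_0,\tilde E_0$ of that paper.

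We define $\kappa\ge0$, $\tau$ and $\zeta$ by
$$
\alpha(T_c-T_0)=\beta\tau\kappa^2,\qquad \mu_0-f_\rho(\rho_c,T_0)=\beta\zeta\kappa^3,\qquad \max(|\tau|,|\zeta|)=1.\tag{5}
$$
Let $V(\rho)=f(\rho,T_0)-\mu_0\rho+P_0$ and $\theta=\eta-\eta_*(\rho)$. Taylor's formula gives, for bounded $R$,
$$
W=V(\rho)+\tilde\chi\,\theta^2,\qquad V'(\rho_c+\kappa R)=\beta\kappa^3(R^3-\tau R-\zeta)+O(\kappa^4),\tag{6}
$$
where $\tilde\chi$ is a smooth function equal to $\chi$ at the critical point. In the variables $R=(\rho-\rho_c)/\kappa$ and $\xi=\kappa z$, the Cahn–Hilliard equation $C\Delta\rho=V'(\rho)$ has the limit form
$$
C\Delta R=\beta(R^3-\tau R-\zeta).\tag{7}
$$

We place the origin of $p$ at the critical state and its first axis along $k$. Applying (6) with the critical multipliers, and then subtracting $(\mu_0-\mu_c)(\rho-\rho_c)+(T_0-T_c)(\eta-\eta_c)$, we get
$$
W(r,w)-W(0,0)=c_1(w-c_2r^2)^2+c_3r^4-l_1r-l_2w+W_5(r,w).\tag{8}
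$$
Here $W_5$ is a combination of $r^5,r^3w,rw^2,w^3$ with smooth coefficients. All terms depend smoothly on $(T_0,\mu_0)$, and
$$
c_1>0,\qquad c_3=\beta/(4C^2)+O(\kappa^2),\qquad l_1=O(\kappa^3),\qquad l_2=O(\kappa^2).
$$
With $n=W_w$, it follows that near the origin
$$
W_{ww}\ge c_1,\quad |W_{rw}|\lesssim|r|+|w|,\quad |W_{rr}|\lesssim r^2+|w|,\quad |w|\lesssim|n|+r^2+\kappa^2,\tag{9}
$$
$$
W_r=4c_3r^3+O(|rn|+n^2+r^4+\kappa^2|r|+\kappa^3).\tag{10}
$$
Constants in $O$, $\lesssim$ and $\asymp$ depend only on $\varepsilon_0$, $A$ and $d$ (and on $R_0$ in Section 4.5).

### 3.2 Coexisting phases

Write $\rho^\pm=\bar\rho\pm\bar\kappa$, and consider the divided differences
$$
f[\rho^-,\rho^-,\rho^+,\rho^+],\qquad f[\rho^-,\rho^-,\rho^+]+f[\rho^-,\rho^+,\rho^+].
$$
They both vanish exactly when $f(\cdot,T_0)$ has a common tangent at $\rho^\pm$. They are even in $\bar\kappa$, hence smooth in $(\bar\rho,\bar\kappa^2,T_0)$ [15]. At the critical point, their Jacobian in $(\bar\rho,\bar\kappa^2)$ is triangular with diagonal $(\beta,\beta)$, and the linear part of the second is $\alpha(T_0-T_c)+\beta\bar\kappa^2$.

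The implicit function theorem gives $\bar\rho$, $\bar\kappa^2$ and the coexistence values of $\mu_0,P_0$ as smooth functions of $T_0$. For $T_0<T_c$ and these values,
$$
V=\big((\rho-\bar\rho)^2-\bar\kappa^2\big)^2H(\rho,T_0),\qquad \bar\rho=\rho_c+O(\kappa^2),\qquad \bar\kappa^2=\kappa^2+O(\kappa^4),\tag{11}
$$
where $H$ is smooth and $H(\rho_c,T_c)=\beta/4$. In this case $\tau=1$, so $\kappa^2=\alpha(T_c-T_0)/\beta$, as in [7].

## 4. Equilibria of arbitrary shape

**Theorem 1.** *There are $\delta>0$ and $K$, depending only on $\varepsilon_0$, $A$ and $d$, such that every equilibrium with $\sup|u-u_c|\le\delta$ and $\kappa\le\delta$ satisfies, at every point,*
$$
|\rho-\rho_c|\le K\kappa,\qquad |\nabla u|\le K\kappa^2,\qquad \Big|T-T_0-\frac DC\,V'(\rho)\Big|\le K\kappa^4.\tag{12}
$$
*In particular, for $\kappa>0$,*
$$
T-T_0=\frac{\beta D}{C}\,\kappa^3(R^3-\tau R-\zeta)+O(\kappa^4).
$$
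*Every sequence of such equilibria with $0<\kappa\to0$ has a subsequence along which $(\tau,\zeta)$ converges and $R(\xi)$ converges locally uniformly to a solution of (7).*

For the proof we choose $P_0$ so that $W(0,0)=0$, write $X=(r,w)$, and set
$$
G=\sup\big(|y|+|\nabla v|^2\big),\qquad \omega=\kappa+G^{1/3}.
$$
By the state law $G\lesssim\delta$, so $\omega$ is small. The main task is to prove $G\lesssim\kappa^4$, and for this we may assume $G>0$.

### 4.1 Bounds on the densities

We need a maximum principle that uses no regularity of $\Lambda$:

*If $\Phi\in C^2$ is bounded and $\Delta_\Lambda\Phi\ge c>0$ on $\{\Phi>t\}$, then $\Phi\le t$.*

To see this, multiply by $\Lambda(\Phi-t)_+\varphi^2$, with $\varphi$ compactly supported, and integrate. This gives
$$
c\int\Lambda(\Phi-t)_+\varphi^2\le\int\Lambda(\Phi-t)_+^2|\nabla\varphi|^2.
$$
By approximation we may take $\varphi=e^{-\nu|z|}$. For small $\nu$ this forces $(\Phi-t)_+=0$.

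Let $n=W_w(X)$, $\bar n=\sup|n|$ and $\bar r=\kappa+\sup|r|$. Since $p=X+O(G)$, system (3) gives
$$
\Delta_\Lambda n=W_{ww}\,n+W_{rw}W_r+O(G),\qquad \Delta_\Lambda r=W_r+O(G),
$$
with the derivatives of $W$ taken at $X$. By (9), (10) and the maximum principle for $\pm n$,
$$
\bar n\lesssim G+(\bar r+\bar n)(\bar r^3+\bar n),
$$
so $\bar n\lesssim G+\bar r^4$. The same principle for $\pm r$ then gives $\bar r^3\lesssim G+\kappa^2\bar r+\bar r^4$, so $\bar r\lesssim\omega$. With (8) and (9) we obtain
$$
\begin{gathered}
|r|\lesssim\omega,\qquad |w|\lesssim\omega^2,\qquad |W_w(p)|\lesssim G+\omega^4,\\
|W(p)|\lesssim\omega^4,\qquad |\partial W(p)|\lesssim\omega^3,\qquad \partial^2W(p)\ge-O(\omega^2).
\end{gathered}\tag{13}
$$
In particular $j=1+O(\omega^3)$.

### 4.2 An upper bound for the multiplier

Set $\lambda=\log\Lambda$, $Z=\log(\Lambda j)$, and
$$
g_{il}=\nabla_iv\cdot\nabla_lv,\qquad \mathcal M=g:\nabla^2+\Lambda^{-1}\nabla y\cdot\nabla,\qquad \mathcal H=\sum_i\partial^2W(\nabla_ip,\nabla_ip).
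$$
Bochner's formula, the chain rule and (4) give
$$
\Delta_\Lambda\tfrac12|\nabla v|^2=|\nabla^2v|^2+\nabla v\cdot\nabla\Delta_\Lambda v-g:\nabla^2\lambda=|\nabla^2v|^2+\mathcal H-\mathcal M\lambda,
$$
$$
\Delta_\Lambda q=-|\partial W|^2-\frac{j^2}h(1-e^{-Z})-\mathcal H.
$$
These two quantities are equal by the state law. Hence
$$
\mathcal M\lambda=|\nabla^2v|^2+|\partial W|^2+2\mathcal H+\frac{j^2}h(1-e^{-Z}).\tag{14}
$$

Differentiating the state law gives $|\nabla y|\lesssim\sqrt G\,(|\partial W|+|\nabla^2v|)$. On $\{Z\ge0\}$ we have $\Lambda\ge1/2$. As $\log j$ is a smooth function of $v$, on this set
$$
|\mathcal M\log j|\lesssim G\big(|\nabla^2v|+|\partial W|+G\big).
$$
The two squares in (14) absorb this term up to $O(G^2)$. Using (13) and $G\le\omega^3$, we get
$$
\mathcal MZ\ge\frac{j^2}h(1-e^{-Z})-O(\omega^2G)\qquad\text{on }\{Z\ge0\}.
$$

Suppose $\sup Z>0$. Evaluate this inequality at a maximum of $Z-\nu\sqrt{1+|z|^2}$, and let $\nu\to0$. The matrix $g$ is nonnegative, and the coefficients of $\mathcal M$ are bounded on $\{Z\ge0\}$. Therefore $1-e^{-\sup Z}\lesssim\omega^2G$. In all cases there is a constant $K_1>0$ such that
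$$
\Lambda j\le1+s_0,\qquad s_0:=K_1\omega^2G.\tag{15}
$$

### 4.3 The gradient bound

Put $M=1+s_0-\Lambda j\ge0$. Then
$$
h\operatorname{div}(\Lambda\nabla y)=M-s_0,\qquad \Lambda\le2,\qquad M+2\Lambda\ge1.\tag{16}
$$
Thus the source $M$ is of order one wherever the equation degenerates. The state law will convert this source into the missing ellipticity.

Let $L=\vartheta/\omega$, where $\vartheta\in(0,1)$ will be fixed below. Define
$$
Y=y+\sup|W(p)|+L^2s_0,\qquad S=\sup Y.
$$
We have $Y\ge q\ge\frac h2|\nabla Y|^2$ and $s_0\le Y/L^2$. Also $S\lesssim\omega^3$ and $G\lesssim S+\omega^4$.

Multiply (16) by $Y^\nu\varphi^2$, with $\nu\ge1$, and integrate. Young's inequality gives, uniformly in $\nu$ and $\vartheta$,
$$
\int\big(\Lambda Y^{\nu-1}|\nabla Y|^2+MY^\nu\big)\varphi^2\lesssim\int Y^{\nu+1}\big(|\nabla\varphi|^2+L^{-2}\varphi^2\big).\tag{17}
$$
Now $MY^\nu\ge\frac h2MY^{\nu-1}|\nabla Y|^2$ and $M+2\Lambda\ge1$. The multiplier therefore disappears:
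$$
\int\big|\nabla Y^{(\nu+1)/2}\big|^2\varphi^2\lesssim(\nu+1)^2\int Y^{\nu+1}\big(|\nabla\varphi|^2+L^{-2}\varphi^2\big).
$$
Moser's iteration [13] uses only these inequalities and Sobolev's. It gives $Y(z)^2\lesssim\langle Y^2\rangle_z$, where $\langle\cdot\rangle_z$ is the mean over the ball of center $z$ and radius $L$. Taking the supremum in $z$, we obtain $S\lesssim\sup_z\langle Y\rangle_z$.

To bound this mean, note that
$$
Y\le q+O(\omega^4+\vartheta^2G),\qquad q\le(2\Lambda+M)q\le\Lambda|\nabla X|^2+h\Lambda|\nabla y|^2+MY.
$$
Take a cutoff $\varphi$ at scale $L$. Inequality (17) with $\nu=1$ gives
$$
\langle\Lambda|\nabla y|^2+MY\rangle_z\lesssim S^2/L^2.
$$
Multiplying the first equation of (3) by $\Lambda X\varphi^2$ and using (13) gives
$$
\langle\Lambda|\nabla X|^2\rangle_z\lesssim\omega^2/L^2+\omega^4.
$$
Altogether $G\lesssim\vartheta^{-2}\omega^4+\vartheta^2G$. Fixing $\vartheta$ small, we get $G\lesssim\omega^4\lesssim\kappa^4+G^{4/3}$. For small $\delta$ we conclude that
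$$
G\lesssim\kappa^4,\qquad \omega\lesssim\kappa.
$$

### 4.4 The rescaling process

The first two bounds of (12) now follow from (13), which also gives $W_w(p)=O(\kappa^4)$ and $\partial W(p)=O(\kappa^3)$.

The derivative of $W$ along the vector $(0,1)$ of the $(\rho,\eta)$-plane is $T-T_0$. Its derivative along $k$ is $\mu-\mu_0-a(T-T_0)$. The $B$-orthogonal projection of $(0,1)$ on $k$ is $(D/C+O(\kappa^2))k$. Hence
$$
T-T_0=\frac DC\big(\mu-\mu_0-a(T-T_0)\big)+O(\kappa^4).
$$
Since $\mu=f_\rho(\rho,T)=f_\rho(\rho,T_0)+(a+O(\kappa))(T-T_0)$, the third bound follows.

By (15), $\Lambda\le1+O(\kappa^3)$. Testing (16) with a cutoff at scale $1/\kappa$ then shows that the mean of $|\Lambda-1|$ over each ball of radius $1/\kappa$ is $O(\kappa^3)$.

The functions $R$ and $r/(\sqrt C\kappa)=R+O(\kappa)$ are uniformly bounded and Lipschitz in $\xi$. Moreover $\sqrt C\,W_r(p)=V'(\rho)+O(\kappa^4)$. By Ascoli's theorem we can pass to the limit in the weak form of $\operatorname{div}(\Lambda\nabla r)=\Lambda W_r(p)$, and we obtain (7). Theorem 1 is proved. ∎

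### 4.5 Existence of non-planar equilibria

**Theorem 2.** *Fix $\tau,\zeta$ as in (5). Let $R_0$ solve (7) on a flat torus and be invariant under a group of isometries. Assume that the kernel of $C\Delta-\beta(3R_0^2-\tau)$ contains no nonzero invariant function. Then for all small $\kappa>0$ there is an equilibrium, periodic in $\xi$ with the periods of the torus, such that $R\to R_0$ in $C^3$ as $\kappa\to0$.*

For example, take $\tau=1$, $\zeta=0$, the symmetry group of the cube, and a period slightly larger than $2\pi\sqrt{C/\beta}$. A pitchfork branch leaves $R=0$ at a simple eigenvalue, along the sum of the $d$ fundamental cosines. Its small solutions satisfy the hypothesis [16] and depend on all $d$ coordinates.

*Proof.* Set $\check v=(\check r,\check w,\check y)=(r/\kappa,w/\kappa^2,y/\kappa^4)$ and $\check W_\kappa(\check v)=\kappa^{-4}W(X-by)$. By (8), $\check W_\kappa$ is smooth up to $\kappa=0$. The limit $\check W_0$ does not depend on $\check y$, and
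$$
\partial_{\check w}\check W_0=2c_1(\check w-c_2\check r^2)+\text{const}.
$$
Let $A_\kappa=\operatorname{diag}(1,\kappa^2,h\kappa^6)$ and $\psi=\Lambda-1$. In the variable $\xi$, system (3) is
$$
\mathcal F(\check v):=\tfrac12|A_\kappa^{1/2}\nabla\check v|^2+\check W_\kappa-\check y=0,\qquad -A_\kappa\Delta\check v+\partial\check W_\kappa+\mathcal F'(\check v)^*\psi=0,\tag{18}
$$
where $*$ denotes the $L^2$ adjoint. At $\kappa=0$ it has the solution $(\check v_0,0)$ determined by $\check r_0=\sqrt CR_0$.

Fix an integer $s>d/2+4$, and let $\|\cdot\|_s$ be the $H^s$ norm. Apply the Fourier truncation $\Pi_N$ to both equations (18). We seek invariant solutions in the range of $\Pi_N$ such that, with $\phi=\check v-\Pi_N\check v_0$,
$$
\|\phi\|_s+\|A_\kappa^{1/2}\nabla\phi\|_s+\|\psi\|_{s-1}\le\delta_1.\tag{19}
$$
We claim that, for a fixed small $\delta_1$, the left side tends to zero along every sequence of such solutions with $\kappa\to0$ and $N\to\infty$.

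The last component of the second equation is
$$
\psi=\Pi_N\big[-h\kappa^6\operatorname{div}((1+\psi)\nabla\check y)+(1+\psi)\partial_{\check y}\check W_\kappa\big].
$$
Pair it with $\psi$ in $H^{s-1}$ and integrate the transport term by parts. Since $\kappa^3\|\nabla\check y\|_s$ is bounded and $\partial_{\check y}\check W_\kappa=O(\kappa)$, we get $\|\psi\|_{s-1}\lesssim\kappa$.

For a partial derivative $\mathcal D$ of order at most $s$, we then have, in $L^2$,
$$
\big(\mathcal D(\mathcal F'^*\psi),\mathcal D\check v\big)=\big(\mathcal D\psi,\mathcal F'\mathcal D\check v\big)+O(\kappa)=\big(\mathcal D\psi,\mathcal D\mathcal F(\check v)\big)+O(\kappa)=O(\kappa).
$$
In the first equality, the omitted Leibniz terms contain at most $s-1$ derivatives of $\psi$ once the divergence is integrated by parts. In the second, $\mathcal D\mathcal F(\check v)-\mathcal F'\mathcal D\check v$ is bounded in $H^1$ by (19). The last uses $\Pi_N\mathcal F(\check v)=0$.

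Since $\check v_0$ is smooth, pairing the second equation with $\phi$ in $H^s$ therefore gives
$$
\|A_\kappa^{1/2}\nabla\phi\|_s^2+\big(\partial\check W_0(\check v)-\partial\check W_0(\check v_0),\phi\big)_s\to0.
$$
Any weak limit of $(\check r,\check w)$ solves the limit equations. By nondegeneracy it equals $(\check r_0,\check w_0)$. Compactness then gives $\|\phi_1\|_s\to0$, and the last display becomes
$$
\|A_\kappa^{1/2}\nabla\phi\|_s^2+2c_1\|\phi_2\|_s^2\to0.
$$
Finally $\Pi_N\mathcal F=0$ gives $\|\phi_3\|_s\to0$. The claim is proved.

At $\kappa=0$, the truncated equations give $\psi=0$ and express $\check w,\check y$ in terms of $\check r$. As $N\to\infty$, the remaining equation for $\check r$ converges to (7), in the $C^1$ sense for maps from $H^{s+1}$ to $H^{s-1}$. For large $N$ there is thus exactly one solution in (19), and it is nondegenerate. The Brouwer degree is $\pm1$.

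By the claim, no solution lies on the boundary of (19) for $\kappa\le\kappa_0$ and $N\ge N_0$. Solutions therefore exist for all these parameters. Letting $N\to\infty$ gives a solution of (18) of class $C^3$, and the claim gives its convergence. ∎

## 5. Integration of equations in planar interfaces

We now take $d=1$ and the coexistence values of $\mu_0$ and $P_0$. Then $W\ge0$, and $W$ vanishes at the two bulk states $u^\pm$, whose coordinates are $v^\pm$. By (4) and the state law, $\Lambda|v'|^2-y$ is constant. An equilibrium joining the two phases therefore satisfies
$$
y=2\Lambda q,\qquad W(p)=(2\Lambda-1)q.\tag{20}
$$
Its surface tension is the excess grand potential $\sigma=\int y\,dz$.

### 5.1 The variational method

Define
$$
U(v)=\frac{y^2}{4q}=W+\frac{(y-2W)^2}{4(y-W)}\quad\text{if }q>0,
$$
with $U(v^\pm)=0$ and $U=+\infty$ elsewhere. For paths $v(s)$ from $v^-$ to $v^+$, set
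$$
\mathcal A(v)=\int_{\mathbb R}\big(\tfrac12|\dot v|^2+U(v)\big)\,ds.
$$

**Theorem 3.** *Assume that $W$ is smooth and nonnegative on $\mathbb R^2$, has exactly two zeros, and has a positive lower limit at infinity. Among locally Lipschitz profiles that satisfy (1) and join $u^-$ to $u^+$, the integral $\int y\,dz$ has a minimum, equal to $\min\mathcal A$. It is attained by a $C^1$ profile that equals the bulk states outside an open interval $J$. On $J$ this profile is a smooth solution of (2) and (20), with $\Lambda\ge1/2$.*

For the polynomial energy of [7], the hypotheses hold at every $T_0<T_c$.

*Proof.* The potential $U$ is lower semicontinuous and $U\ge\max(W,y/4)$. A path on the surface $y=2W$ has finite action.

We minimize $\mathcal A$ in the manner of [11, 12]. Translate a minimizing sequence so that it is equidistant from $v^\pm$ at $s=0$. It is uniformly bounded, because $\mathcal A\ge\int\sqrt{2U}\,|dv|$. A subsequence converges locally uniformly to a path of no greater action, which tends to a bulk state at each end.

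Any point of $\{q\ge0\}$ near $v^\pm$ can be joined to $v^\pm$ with small action: move at fixed $p$ to the surface $y=2W$, then along it, with $\frac12|\dot v|^2=U$. If the limit path tended to $v^-$ at $+\infty$, such a junction would lower the actions of the sequence by a fixed amount, which is impossible. The other end is treated likewise. The limit is thus a minimizer.

Consider the interval between its last visit to $v^-$ and its next visit to $v^+$. There $y>0$ and $q\ge0$. We must exclude $q=0$.

Replace $y$ by $y+t\varphi$ at fixed $p$, with $t>0$ and a test function $\varphi\ge0$. In this direction $U$ is convex, with derivative $\Lambda-\Lambda^2\le1/4$, where $\Lambda:=y/(2q)$. Minimality and monotone convergence as $t\downarrow0$ give $\int\Lambda^2\varphi\,ds<\infty$. Hence $q^{-2}$ is locally integrable. But $q\in H^1_{\rm loc}$ is Hölder continuous of exponent $1/2$, so $q^{-2}$ could not be integrable near a zero. Therefore $q>0$.

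On this interval the minimizer is smooth and solves
$$
\ddot v=\partial_vU=\Lambda\,\partial_vy-\Lambda^2\partial_vq.
$$
Dilating a subinterval shows that $\frac12|\dot v|^2=U=\Lambda^2q$. The change of variable $dz=\Lambda\,ds$ gives (4), the state law, and $\mathcal A=\int y\,dz$. Since $|v'|^2=2q\to0$ at the ends, the extension by constants is $C^1$.

Conversely, restrict any admissible profile to an interval joining the two phases on which $y>0$. The change $ds=(2q/y)\,dz$ turns it into a path with $\mathcal A\le\int y\,dz$. ∎

### 5.2 The profile near the critical point

**Theorem 4.** *There is $\delta>0$ such that, for all small $\kappa>0$, exactly one planar equilibrium, up to translation, satisfies $|u-u_c|\le\delta$ and $u(\pm\infty)=u^\pm$. With $\ell=\sqrt{2C/\beta}$ and $t_0=\tanh(\kappa z/\ell)$, a translate satisfies, uniformly on $\mathbb R$,*
$$
\rho=\rho_c+\kappa t_0+O(\kappa^2),\qquad T=T_0+\frac{\beta D}C\kappa^3(t_0^3-t_0)+O(\kappa^4),\qquad \Lambda=1+O(\kappa^3).\tag{21}
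$$

The leading terms are those found formally in [7]. They show that the order $\kappa^3$ in Theorem 1 is attained when $D\ne0$.

*Existence.* Apply the proof of Theorem 3 with $p$ restricted to a small fixed closed disc. The isotherm, lifted to $y=2W$, shows that $\min\mathcal A=O(\kappa^3)$. Reaching distance $\delta$ from $u_c$ costs an amount independent of $\kappa$. So the minimizer stays within that distance and solves (3) and (20) on an interval $J$.

The following estimates apply both to this solution and to any equilibrium as in the theorem.

*The multiplier.* Let $\bar y=\sup y$. Since $W\ge0$ has a bounded Hessian, $|\partial W|^2\lesssim W\le y$. For a constant $\nu$ near $1$, put
$$
\Phi=jy-2\nu q=2q(\Lambda j-\nu).
$$
Using $\Delta_\Lambda p=\partial W-b\,\Delta_\Lambda y$, we compute
$$
\Delta_\Lambda\Phi=\big(1-2\nu+O(\sqrt{\bar y})\big)\frac{\Lambda^{-1}-j}h+O(\bar y).
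$$
Take $K$ large and then $\delta$ small. For $\nu=1+K\bar y$ this excludes a positive maximum of $\Phi$. For $\nu=1-K\bar y$ it excludes a negative minimum. As $\Phi\to0$ at both ends, $|\Lambda j-1|\le K\bar y$ wherever $q>0$.

By (20), $y\asymp q\asymp W(p)$, and hence $|W(p)'|\lesssim W(p)$. So $W(p)$ cannot reach zero at finite $z$. Thus $J=\mathbb R$, $q>0$, and $y$ varies by a bounded factor on unit intervals.

Theorem 1 now applies and gives $\bar y\lesssim\kappa^4$. Consequently $\Lambda=1+O(\kappa^3)$ and $|\ddot y|=|\Lambda(\Lambda y')'|\lesssim\kappa^4$. A nonnegative function on $\mathbb R$ satisfies $\dot y^2\le2y\sup|\ddot y|$. Therefore
$$
|y'|\lesssim\kappa^2\sqrt y.\tag{22}
$$

*The transverse variable.* We have $W(X)=W(p)(1+O(\kappa^3))\asymp y$. From $W\ge0$, $W_r=O(\kappa^3)$ and $W_{rr}=O(\kappa^2)$, Taylor's formula in $r$ gives $W_r(X)^2\lesssim\kappa^2y$. With $n=W_w(X)$, equations (3) and (9) yield
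$$
\Delta_\Lambda n=W_{ww}\,n+O(\kappa^2\sqrt y),\qquad \Delta_\Lambda W(X)\lesssim n^2+n'^2+\kappa^2y.
$$
Thus $\Phi=n^2-K\kappa^4W(X)$ satisfies
$$
\Delta_\Lambda\Phi\ge2n'^2+c_1n^2-O(\kappa^4y)-K\kappa^4\,O(n^2+n'^2+\kappa^2y).
$$
For $K$ large and then $\kappa$ small, this is positive wherever $\Phi>0$. Since $\Phi$ vanishes at infinity, $\Phi\le0$. So $n$ and $(\Lambda n')'$ are $O(\kappa^2\sqrt y)$. The mean value theorem on unit intervals gives the same bound for $n'$.

The curve $W_w=0$ is a smooth graph $w=\gamma(r)$, with $\gamma'=O(\kappa)$ for $r=O(\kappa)$. The function $\hat n=w-\gamma(r)$ is a smooth multiple of $n$. Hence
$$
|\hat n|+|\hat n'|\lesssim\kappa^2\sqrt y.\tag{23}
$$

*The density.* Let $\hat W(r)=W(r,\gamma(r))$. From (20), (22) and (23),
$$
r'^2=2\hat W(r)\,(1+O(\kappa^2)).
$$
In particular $r'^2\asymp y>0$, so $r$ increases strictly from $r^-$ to $r^+$. By (8) and (11), $r^\pm=\pm\sqrt C\kappa+O(\kappa^2)$ and
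$$
\hat W=(r-r^-)^2(r^+-r)^2H_1(r),
$$
where $H_1=c_3+O(\kappa)$ has bounded derivatives.

The variable $t=(2r-r^+-r^-)/(r^+-r^-)$ therefore solves
$$
t'=\frac\kappa\ell(1-t^2)(1+O(\kappa)).
$$
Normalizing by $t(0)=0$, we get $t=t_0+O(\kappa)$ uniformly. With Theorem 1, this proves (21).

### 5.3 Uniqueness

Let $v_1,v_2$ be two normalized solutions, and let brackets denote differences, as in $[v]=v_2-v_1$. By the preceding estimates these differences decay exponentially. Multiply equation (4) for $v_1$ by $\Lambda_1[v]$, integrate, and use $[q]=v_1'\cdot[v]'+\frac12|[v]'|^2$. This gives
$$
\sigma_2-\sigma_1=\int\Lambda_1\Big(\tfrac12|[v]'|^2+W(p_2)-W(p_1)-\partial W(p_1)\cdot[p]\Big)dz.\tag{24}
$$

Set $\mathcal N^2=|[v]'|^2+\kappa^2|[p]|^2$. Since $[r]=O(\kappa^2)$, the segment from $p_1$ to $p_2$ stays within $O(\kappa^4)$ of the graph of $\gamma$. On this segment $\partial W=O(\kappa^3)$, so the state law gives $|[y]|\lesssim\kappa^2\mathcal N$. Also $W_{rw}=O(\kappa)$ and
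$$
W_{rr}-W_{rw}^2/W_{ww}=\hat W''+O(\kappa^4)=\frac{\kappa^2}{\ell^2}(6t_0^2-2)+O(\kappa^3).
$$
Completing the square, and writing $[p]_w$ for the second component of $[p]$, we obtain
$$
\partial^2W([p],[p])\ge c\kappa^2[p]_w^2+\frac{\kappa^2}{\ell^2}(6t_0^2-2)[r]^2-O(\kappa)\mathcal N^2
$$
for some $c>0$.

On a half-line with a Dirichlet condition at $0$, the operator $-d^2/dx^2+6\tanh^2x-2$ has the ground state $\tanh x/\cosh x$, with eigenvalue $3$. As $[r](0)=0$, identity (24) gives $\sigma_2-\sigma_1\ge c'\int\mathcal N^2$ for small $\kappa$, with $c'>0$. Exchanging the two solutions shows that $\mathcal N=0$. Theorem 4 is proved. ∎

## 6. Surface tension

We compare $\sigma$ with the tension of the isothermal van der Waals fluid whose capillarity is $B$ evaluated along the isotherm:
$$
\sigma_{\rm iso}=\int_{\rho^-}^{\rho^+}\sqrt{2m(\rho)V(\rho)}\,d\rho,\qquad m=B(k_*,k_*),\quad k_*=(1,\eta_*').
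$$

**Theorem 5.** *The ratio $\sigma_{\rm iso}/\kappa^3$ is a smooth function of $\kappa^2$, equal to $\frac43\sqrt{\beta C/2}$ at $\kappa=0$, and*
$$
\sigma=\sigma_{\rm iso}\Big(1-\frac{\beta D^2}{10\chi C^2}\,\kappa^2+O(\kappa^4)\Big).\tag{25}
$$
*For the polynomial energy of [7],*
$$
\sigma=\frac43\sqrt{\frac{(4\chi-1)C}{2\chi}}\;\kappa^3\Big(1+\frac{CE-4\chi D^2}{10\chi^2C^2}\,\kappa^2+O(\kappa^4)\Big).\tag{26}
$$

*Proof.* By (20), $\sigma=\int\sqrt{2\Lambda^2q}\,|dv|$ and $\Lambda^2q=W(p)+(\Lambda-1)^2q$. We use $r$ as parameter. Since $y=2\hat W(1+O(\kappa^3))$, estimates (22) and (23) give
$$
\Lambda^2q=\hat W\big(1-2b_1\hat W'+O(\kappa^4)\big),\qquad \Big|\frac{dv}{dr}\Big|=\sqrt{1+\gamma'^2}+\gamma'\frac{d\hat n}{dr}+O(\kappa^4).
$$
Therefore
$$
\sigma=I-b_1\int\sqrt{2\hat W}\,\hat W'\,dr+\int\sqrt{2\hat W}\,\gamma'\,d\hat n+O(\kappa^7),\qquad I=\int_{r^-}^{r^+}\sqrt{2\hat W(1+\gamma'^2)}\,dr.
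$$
The first correction is zero, because $\hat W(r^\pm)=0$. The second is $O(\kappa^7)$ after an integration by parts, because $\hat n=O(\kappa^4)$ and $(\sqrt{2\hat W}\gamma')'=O(\kappa^2)$. Thus $\sigma=I+O(\kappa^7)$.

The number $I$ is the integral of $\sqrt{2W}$ along the curve $W_w=0$, with respect to $B$-arclength. We compute it in the variables $(\rho,\theta)$.

By (6), $W_w$ is a smooth multiple of $V'$ plus a nonvanishing smooth multiple of $\theta$. The curve therefore has the equation $\theta=\Theta(\rho,T_0)V'(\rho)$, with $\Theta$ smooth. The projection used in Section 4.4 gives $\Theta=D/(2\chi C)$ at the critical point. With $e=(0,1)$, we have $I=\int\sqrt{2mV}\,\Psi\,d\rho$, where
$$
\Psi^2=\Big(1+\tilde\chi\,\Theta^2\frac{V'^2}V\Big)\Big(1+\frac{2B(e,k_*)\theta_\rho+B(e,e)\theta_\rho^2}m\Big).
$$

By (11), $V'^2/V$ is smooth in $(\rho,T_0)$, and so is $\Psi$. The substitution $\rho=\bar\rho+\bar\kappa t$ writes each of $I$ and $\sigma_{\rm iso}$ as $\bar\kappa^3$ times a smooth function of $(\bar\kappa,T_0)$ that is even in $\bar\kappa$. Both are thus $\kappa^3$ times smooth functions of $\kappa^2$.

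It remains to find one coefficient. We have
$$
\Psi=1+\frac{D^2}{\chi C^2}\Big(\frac{V'^2}{8V}+\frac{V''}2\Big)+O(\kappa^3)=1+\frac{\beta D^2\kappa^2}{2\chi C^2}(4t^2-1)+O(\kappa^3).
$$
To leading order the weight $\sqrt{2mV}$ is $\sqrt{\beta C/2}\,\kappa^2(1-t^2)$, for which the mean of $t^2$ is $1/5$. This proves (25).

For the polynomial energy, $V=\frac\beta4(\rho^2-\kappa^2)^2$ and $m=C-2D\rho/\chi+E\rho^2/\chi^2+O(\kappa^3)$. Hence
$$
\sigma_{\rm iso}=\frac43\sqrt{\frac{\beta C}2}\,\kappa^3\Big(1+\frac{CE-D^2}{10\chi^2C^2}\kappa^2+O(\kappa^4)\Big).
$$
Inserting $\beta=(4\chi-1)/\chi$ gives (26). ∎

The leading term of $\sigma_{\rm iso}-\sigma$ is $\beta^2D^2\ell\kappa^5/(15\chi C^2)$. This is the value of $\frac1{4\chi}\int(T-T_0)^2dz$ on the leading profile (21). It quantifies the remark in [6] that the isothermal approximation overestimates the tension.

## 7. Conclusion

Near the critical state, all equilibria of the thermocapillary fluid obey the Cahn–Hilliard scaling. Their temperature differs from $T_0$ by $(D/C)V'(\rho)+O(\kappa^4)$, whatever the geometry of the interfaces. At coexistence this variation is at most of order $(T_c-T_0)^{3/2}$, which confirms the expectation of Rowlinson and Widom for this model. The planar interface exists and is unique, and its surface tension has no terms of order $\kappa^4$ or $\kappa^6$.

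As in [7], the setting is that of mean-field theory, with a constant matrix $A$ and no gravity. Theorem 1 concerns classical solutions in the whole space or in a periodic box. It applies to an isolated drop or bubble whenever such a solution exists, but the non-planar solutions constructed here are periodic. Solid walls are not treated.
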